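# One pass suffices: a short proof of the De Loera–Petrović–Stasi sampling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Petrović and Stasi showed that a system of $m$ polynomials of rank $\delta$ can be reduced to $\delta$ of its members, without changing the variety, by an expected $O(\delta m+\delta^{O(\delta)})$ small radical membership queries. Their proof uses violator spaces and Clarkson's algorithms. We give a proof of a few lines whose only ingredient is that a space of dimension $\delta$ has at most $\delta$ linearly independent vectors. It improves the bound to exactly $m$ queries on every run, which is optimal up to an additive $\delta$. The same scan, in order of degree, proves their companion theorem on generating sets.

## 1. Statements and background

Let $K$ be a field and $R=K[x_0,\dots,x_n]$. For $G\subseteq R$, write $(G)$ for the ideal it generates, with $(\emptyset)=0$. Write $\sqrt{(G)}$ for the radical and $\mathcal V(G)$ for the set of common zeros. The *rank* of $G$ is the dimension of its $K$-linear span, that is, the rank of its coefficient matrix.

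Let $G$ be a subset of the input and $f\notin G$ another input polynomial. A *radical query* $(G,f)$ asks whether $f\in\sqrt{(G)}$. An *ideal query* asks whether $f\in(G)$. The *size* of either query is $|G|$. These are the primitive queries of [DPS, Remark 4.5 and Observation 5.4], where $K$ is algebraically closed. An algorithm is *black-box* if it accesses the polynomials only through queries.

The main theorem of [DPS] and its companion are as follows.

**Theorem A** [DPS, Theorem 1.1]. *Let $F\subset R$ consist of $m$ polynomials and have rank $\delta$. There is a sampling algorithm that outputs $F'\subseteq F$ with $|F'|=\delta$, $\mathcal V(F')=\mathcal V(F)$ and $\sqrt{(F')}=\sqrt{(F)}$, using an expected $O(\delta m+\delta^{O(\delta)})$ small radical queries.*

**Theorem B** [DPS, Theorem 1.2]. *Let $I$ be generated by a finite set $H$ of homogeneous polynomials. Let $\gamma$ be a known upper bound for the minimal number $\beta$ of generators of $I$. There is a randomized algorithm that computes a generating set of size at most $\gamma$, using an expected $O(\gamma|H|+\gamma^\gamma)$ small ideal queries. If $\gamma=\beta$, the generating set is minimal.*

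### Previous proofs

The proof of Theorem A in [DPS] has three steps.

1. Radical queries define a violator space.
2. A Helly-type theorem bounds its combinatorial dimension by $\delta$. This is a linear algebra argument in the line of Motzkin [M] and Deza and Frankl [DF].
3. Gärtner, Matoušek, Rüst and Škovroň [GMRS, Theorem 27] showed that Clarkson's algorithm [C] works in every violator space, with the stated bound.

Most of the work is in step 3. It needs a sampling lemma, two nested randomized algorithms, a reweighting argument and an exhaustive search. The simplest version I know is due to Brise and Gärtner [BG], and it retains all of these parts. Kempner and Levit [KL] showed that every closure operator defines a violator space, which shortens step 1. I know of no earlier proof of a black-box bound for Theorem A that avoids step 3.

As noted in [DPS] after Theorem 4.11, Gaussian elimination on the coefficients also finds a suitable $F'$. That does not give a black-box algorithm, since radical queries cannot decide linear dependence. For example, over $\mathbb C$ they do not distinguish $\{x,2x\}$ from $\{x,x^2\}$.

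### What is new

We observe that one never needs to decide linear dependence. A negative answer to a radical query certifies linear independence, and a positive answer allows the polynomial to be discarded. So the textbook procedure for extracting a basis from a spanning set can be run with radical queries. This replaces all three steps and gives a stronger result.

**Theorem 1.** *Over any field, Theorem A holds with a black-box algorithm that makes exactly $m$ radical queries on every run, each of size at most $\delta$.*

Section 2 is the entire proof. The later sections are supplements:

- Section 3 proves Theorem B with at most $|H|$ queries. The algorithm there is standard, and I claim only the observation that it implies Theorem B.
- Section 4 recovers and improves two further conclusions that the original method gives beyond the statement of Theorem A.
- Section 5 proves two lower bounds. The second exhibits a gap in the original proof of Theorem B.

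No proof below relies on a cited result.

## 2. Proof of the main theorem

> **Scan.** Start with $B=\emptyset$. Sample the elements of $F$ one at a time, uniformly without replacement. When $f$ is drawn, add it to $B$ if $f\notin\sqrt{(B)}$, and discard it otherwise.

*Proof of Theorem 1.* Scan makes one query per polynomial, so it makes $m$ queries.

A polynomial added to $B$ lies outside $\sqrt{(B)}$, hence outside the linear span of $B$. So $B$ is always a linearly independent subset of $F$, and $|B|\le\delta$ throughout. In particular, every query has size at most $\delta$.

Each $f$ lies in $\sqrt{(B)}$ once it has been processed, and $B$ only grows. So at the end $B\subseteq F\subseteq\sqrt{(B)}$. Output any $F'$ with $B\subseteq F'\subseteq F$ and $|F'|=\delta$. Every element of $F$ has a power in $(F')$. Hence $\sqrt{(F')}=\sqrt{(F)}$ and $\mathcal V(F')=\mathcal V(F)$. ∎

The proof works for every order of $F$, so the randomness is optional. The value of $\delta$ is used only to pad $B$ to the exact size in Theorem A. If $\delta$ is unknown, output $B$ itself.

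## 3. Generating sets

The following degree-ordered scan is the standard way to extract minimal homogeneous generators; see, for example, [KR, §4.6]. Its proof is the usual graded Nakayama argument, which we give in full.

**Theorem 2.** *Let $H\subset R$ be a finite set of homogeneous polynomials, and let $I=(H)$. A generating set $B\subseteq H$ of the smallest possible size $\beta$ can be found with at most $|H|$ ideal queries, each of size at most $\beta$. No bound on $\beta$ need be known.*

Since $\beta\le\gamma$, this implies Theorem B. The output is minimal even when $\gamma>\beta$.

*Proof.* Discard $0$ and list $H$ in order of nondecreasing degree, breaking ties arbitrarily or at random. Starting from $B=\emptyset$, add each $f$ in turn to $B$ if $f\notin(B)$. Let $b_1,\dots,b_k$ be the polynomials added, in order. They generate $I$, and every query has size at most $k$.

Put $\mathfrak m=(x_0,\dots,x_n)$. We claim that $b_1,\dots,b_k$ are linearly independent in $I/\mathfrak mI$. Otherwise
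$$\sum_i c_ib_i=\sum_i a_ib_i$$
with $a_i\in\mathfrak m$ and with $c_i\in K$ not all zero. Let $j$ be the largest index with $c_j\ne0$, and take the homogeneous parts of degree $\deg b_j$.

On the left we get $c_jb_j$ plus a linear combination of earlier $b_i$. On the right only the $b_i$ of degree less than $\deg b_j$ contribute, because the $a_i$ have no constant term. These $b_i$ are also earlier. Hence $b_j\in(b_1,\dots,b_{j-1})$, contradicting the rule for adding $b_j$.

Every generating set of $I$ spans $I/\mathfrak mI$ over $K$, so it has at least $k$ elements. Thus $k=\beta$. ∎

## 4. Minimal output and combinatorial dimension

Call $S\subseteq F$ *irredundant* if no $s\in S$ lies in $\sqrt{(S\setminus\{s\})}$. Let $\kappa$ be the largest size of an irredundant subset of $F$. Irredundant sets are linearly independent, so $\kappa\le\delta$. In the language of [DPS], these sets are the bases of the violator space, and $\kappa$ is its combinatorial dimension.

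Clarkson's algorithm gives two things that Theorem A does not state. Its unpadded output is irredundant, and its bound holds with $\kappa$ in place of $\delta$ if $\kappa$ is known. One extra rule gives both, without knowledge of $\kappa$.

> **Pruning.** Whenever Scan adds a polynomial to $B$, go once through the older members $b$ of $B$. Delete $b$ if $b\in\sqrt{(B\setminus\{b\})}$ for the current $B$.

**Theorem 3.** *Scan with pruning returns an irredundant $B$ with $\sqrt{(B)}=\sqrt{(F)}$, using queries of size at most $\kappa$. It makes at most $(\kappa+1)m$ queries on every run, and at most $m+\kappa^2(1+\ln m)$ in expectation.*

*Proof.* Let $f_1,\dots,f_m$ be the order of sampling. Deletions preserve $\sqrt{(B)}$, so after step $i$ we have $\sqrt{(B)}=\sqrt{(f_1,\dots,f_i)}$.

After a round of pruning, each survivor, including the new one, has been found to lie outside the radical of a set containing all the other survivors. So $B$ is irredundant after every step, and $|B|\le\kappa$. Consequently every query has size at most $\kappa$, and each addition causes at most $\kappa$ extra queries. This gives the worst-case bound.

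For the expectation we use backwards analysis, as in Seidel [S]. Condition on the set $S=\{f_1,\dots,f_i\}$. Then $f_i$ is uniform in $S$, and it is added exactly when it belongs to
$$E=\{s\in S: s\notin\sqrt{(S\setminus\{s\})}\}.$$
The set $E$ is irredundant, so this has probability at most $\kappa/i$. The expected number of queries is therefore at most $m+\kappa\sum_{i=1}^m\kappa/i\le m+\kappa^2(1+\ln m)$. ∎

## 5. Two lower bounds

In this section algorithms may be randomized but must always be correct, as Clarkson's algorithm is. A black-box algorithm refers to the input polynomials by labels $1,\dots,m$ and outputs a set of labels.

### Theorem 1 is optimal up to an additive $\delta$

**Proposition 4.** *Let $K$ be infinite and $2\le\delta\le m$. There is a system of $m$ polynomials of rank $\delta$ in $K[x,y]$ on which every black-box algorithm for the task in Theorem A makes at least $m-\delta$ queries, even if it knows $\delta$.*

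*Proof.* For $1\le r\le t$, choose a set $P(r,t)$ of $t$ polynomials of the form $c(xy)^a$, with $c\ne0$ and $1\le a\le r$, in which every such exponent $a$ occurs. It has rank $r$. On the input $P(\delta,m)$, a query $(G,f)$ has answer yes exactly when $G\neq\emptyset$.

Suppose some run on this input makes fewer than $m-\delta$ queries. Then some label $j$ is not in the output and is never the tested polynomial $f$ of a query. Form a second input by placing $x$ at label $j$ and $P(\delta-1,m-1)$ at the other labels.

This input also has rank $\delta$, and it gives the same answer to every query of the run. So the same run occurs on it. But the output then vanishes on $\mathcal V(xy)$, while the input has the strictly smaller variety $\mathcal V(x)$. This contradicts correctness. ∎

### Theorem B needs more than queries

The algorithm of Theorem 2 reads the degrees of the input polynomials. Some information beyond the queries is necessary.

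**Proposition 5.** *Fix integers $s\ge\gamma\ge2$. A black-box algorithm for the task in Theorem B that uses ideal queries of size at most $s$ needs an expected $\Omega(m^\gamma)$ queries on some input with $|H|=m$ and $\beta=\gamma$.*

*Proof.* Work in $K[y_1,\dots,y_\gamma,u,v]$. Put $N=m-\gamma-1\ge1$, and let $H=Y\cup Z$, where
$$Y=\{y_1,\dots,y_\gamma\},\qquad Z=\{(y_1+\dots+y_\gamma)\,u^av^{N-a}:0\le a\le N\}.$$
Then $(H)=(Y)$, so $\beta=\gamma$. Comparing parts of degree one shows that no $y_i$ lies in the ideal generated by the rest of $H$. So the only correct output is $Y$.

We claim that a query $(G,f)$ has answer no unless $Y\subseteq G$. For $f\in Y$ this was just shown. For $f\in Z$, choose $y_i\notin G$, set $y_i=1$, and set the other $y$'s to $0$. Then $f$ becomes a monomial of degree $N$ in $u,v$. Each member of $G$ becomes $0$ or a different monomial of degree $N$. Hence $f\notin(G)$.

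Now label $H$ uniformly at random and fix the algorithm's random choices. Consider the first $q$ queries it makes when all answers are no. Together their sets $G$ contain at most $q\binom s\gamma$ of the $\binom m\gamma$ possible label sets for $Y$. For every other label set the algorithm does receive these answers. If it then stops within $q$ queries, its output is correct for at most one of these label sets. Therefore
$$\Pr[\text{at most }q\text{ queries are made}]\le\frac{q\binom s\gamma+1}{\binom m\gamma}.$$
The right side is at most $1/2$ for some $q=\Omega(m^\gamma)$. Averaging over the random choices, some labelling has expected cost $\Omega(m^\gamma)$. ∎

The proof of Theorem B in [DPS] uses their Observation 5.3, which identifies the combinatorial dimension for ideal queries with $\beta$. That identification fails when degrees are mixed. In the example above, $Z$ minimally generates $(Z)$, so the combinatorial dimension is at least $m-\gamma$, while $\beta=\gamma$.

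By Proposition 5, no black-box algorithm with query size bounded in terms of $\gamma$ can close this gap. Theorem B is nevertheless true as stated, by Theorem 2.
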